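\documentclass[a4paper,reqno,oneside]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\triv}{\underline{\R}^{n+1,1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\title{On recovering a surface from its conformal Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{53A30 (primary), 53C43 (secondary)}

\begin{document}
\begin{abstract}
  We give a short proof of Burstall's theorem on the
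  reconstruction of a conformal immersion into $S^n$ from its
  conformal Gauss map.  The product rule turns the problem into
  a pointwise orthogonality condition, after which existence
  and uniqueness both come from counting null lines in
  $\R^{3,1}$.
\end{abstract}
\maketitle

\section*{Introduction}

Among the $2$-spheres that touch a surface in $S^n$ at a given
point, just one shares its mean curvature vector there.  These
spheres make up the \emph{central sphere congruence}
\cite{Bla29,Tho24}, or \emph{conformal Gauss map} \cite{Bry84},
of the surface.  It takes values in the Grassmannian of
$(3,1)$-planes in $\R^{n+1,1}$ and is harmonic exactly when the
surface is Willmore \cite{Bla29,Bry84,Eji88,Rig87}.

Which maps $V$ into the Grassmannian arise in this way, and
from how many surfaces?  Dorfmeister--Wang
\cite{DorWan13,DorWan} answered this for harmonic $V$ by
normalising a moving frame.  Burstall
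\cite[Theorem~2.3]{Bur19} treated general $V$, by the simplest
argument known to us.  He obtains the surface as
$W\cap\overline{W}$ for a maximal isotropic subbundle $W$ of
$V$, which must first be built and then shown, through the
Codazzi equation and two lemmas, to be holomorphic.  Uniqueness
rests on a separate study of the conformal Gauss map of a given
surface.

In this note we prove Burstall's theorem without the auxiliary
bundle, the holomorphic structure or the Codazzi equation.  We
solve for the surface directly: a lift $\sigma$ must lie in $V$
along with $\dd\sigma$ and $\Delta\sigma$, and the product rule
moves these derivatives from $\sigma$ onto $V$.  What is left
is a linear algebraic condition on $\sigma$
(Proposition~\ref{prop:envelope}) whose null solutions are
automatically conformal (Lemma~\ref{lem:conformal}).  As the
reduction is an equivalence, it settles existence and
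uniqueness together.

Our model is the classical picture for $n=3$, where the
envelopes of a sphere congruence are its null normals in
de~Sitter space \cite{Bla29,Her03}.  In that setting
Lemma~\ref{lem:conformal} is the known conformality of the null
Gauss map of a marginally trapped surface; see \cite{Hul15} and
compare \cite{AleGalMir05}.  From \cite{Bur19} we take the
formalism, the formulae for the surfaces, the density argument
for harmonicity in case (b) of the theorem, and the device of
placing a vector in an isotropic $2$-plane by showing that it
is orthogonal to that plane.

\section{Central envelopes}
\label{sec:envelopes}

Identify $S^n$ with the set of null lines in $\R^{n+1,1}$, so
that a map $f$ from a Riemann surface $\Sigma$ to $S^n$ is a
real, null line subbundle of $\triv=\Sigma\times\R^{n+1,1}$.  A
\emph{lift} of $f$ is a real, nowhere zero, local section
$\sigma$.  Everything is smooth, bundles are complexified
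without change of notation, and the inner product is extended
complex bilinearly.  A complex subspace is \emph{real} if it
equals its conjugate.  Given a holomorphic coordinate $z=x+iy$,
we put $X=\partial/\partial x$, $Y=\partial/\partial y$,
$Z=\partial/\partial z$ and
$\Delta\sigma=\sigma_{xx}+\sigma_{yy}=4\sigma_{z\bar z}$.

The map $f$ immerses where $\sigma,\sigma_x,\sigma_y$ are
independent.  Whether or not it immerses, we call it
\emph{conformal} where $\sigma_{\bar z}$ is null.  For a
conformal immersion, the vectors
\begin{equation}
  \label{eq:four}
  \sigma,\quad\sigma_x,\quad\sigma_y,\quad\Delta\sigma
\end{equation}
span a bundle of $(3,1)$-planes and this is, by definition, the
\emph{conformal Gauss map} of $f$.

Now start instead from an arbitrary bundle $V\leq\triv$ of
$(3,1)$-planes.  Say that a map $f:\Sigma\to S^n$ is a
\emph{central envelope} of $V$ if the vectors \eqref{eq:four}
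all lie in $V$, a condition independent of lift and coordinate.
We do not require $f$ to be conformal or immersed.  Comparing
the two definitions, we see:
\begin{quote}
  \emph{A conformal immersion has conformal Gauss map $V$ if
    and only if it is a central envelope of $V$.}
\end{quote}

To find the central envelopes, write $\dd=\cD+\cN$, with $\cD$
the metric connection for which $V$ and $V^\perp$ are parallel
and $\cN$ a $1$-form whose values are skew and exchange $V$
with $V^\perp$.  Thus, if $P$ is orthogonal projection onto
$V^\perp$,
\begin{equation}
  \label{eq:N}
  P\,\dd v=\cN v\qquad\text{for all $v\in\Gamma V$.}
\end{equation}
The \emph{tension field} ${*}\dd^{\cD}{*}\cN$ of $V$ is, up to
a nowhere zero real factor,
\begin{equation}
  \label{eq:tau}
  \tau:=\cD_X\cN_X+\cD_Y\cN_Y=(\cN_X)_x+(\cN_Y)_y.
\end{equation}
The two expressions agree because
$[\cN_X,\cN_X]=[\cN_Y,\cN_Y]=0$.  By the first, $\tau$ is
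real, skew and exchanges $V$ with $V^\perp$.  One says that $V$
is \emph{harmonic} if $\tau=0$, and \emph{strongly conformal}
\cite{DorWan13} if $\cN_Z^2V^\perp=0$, that is, if
$\cN_ZV^\perp$ is isotropic.  Finally, set
\begin{equation*}
  U:=\cN_ZV^\perp+\tau V^\perp,
\end{equation*}
a family of complex subspaces of $V$ which does not depend on
the coordinate.

\begin{prop}
  \label{prop:envelope}
  A real, null line subbundle $f\leq V$ is a central envelope
  of $V$ if and only if $f\perp U$.
\end{prop}
\begin{proof}
  Let $\sigma$ be a lift.  By \eqref{eq:N}, $\sigma_x$ and
  $\sigma_y$ are sections of $V$ if and only if
  $\cN_X\sigma=\cN_Y\sigma=0$ or, as $\sigma$ is real,
  $\cN_Z\sigma=0$.  When this is so, \eqref{eq:N}, the product
  rule and \eqref{eq:tau} give
  \begin{equation*}
    P\Delta\sigma=\cN_X\sigma_x+\cN_Y\sigma_y=-\tau\sigma.
  \end{equation*}
  Hence $f$ is a central envelope if and only if the sections
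  $\cN_Z\sigma$ and $\tau\sigma$ of $V^\perp$ both vanish.
  Since $\cN_Z$ and $\tau$ are skew, this says that
  $\sigma\perp U$.
\end{proof}

Conformality need not be imposed separately:
\begin{lem}
  \label{lem:conformal}
  A central envelope $f$ of a strongly conformal $V$ is
  conformal at every point where $\cN_ZV^\perp\not\subseteq f$.
\end{lem}
\begin{proof}
  At such a point, choose $w\in\cN_ZV^\perp$ outside $f$.  Then
  $\sigma$ and $w$ are independent, null and, by
  Proposition~\ref{prop:envelope}, orthogonal.  As $V$ has rank
  $4$, their span is its own orthogonal complement in $V$.  Now
  $\sigma_{\bar z}\in V$ is orthogonal to $\sigma$, because
  $(\sigma,\sigma)\equiv0$, and to $w$, because
  $\cN_Z\sigma_{\bar z}=P\sigma_{z\bar z}=0$.  So
  $\sigma_{\bar z}$ lies in that span and is null.
\end{proof}

\section{Recovering $f$ from $V$}
\label{sec:recovering}

It remains to count the real null lines orthogonal to $U$, and
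this can be done one fibre at a time.

\begin{lem}
  \label{lem:count}
  Let $E$ be an isotropic subspace of $\R^{3,1}\otimes\C$.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item If $\dim E=2$, then $E\cap\overline{E}$ is a real null
    line, and is the only one orthogonal to $E$.
  \item If $\dim E=1$ and $E\neq\overline{E}$, then exactly two
    real null lines are orthogonal to $E$: those of the
    $(1,1)$-plane $(\re E)^\perp$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Every $2$-plane in $\R^{3,1}$ meets $\R^3$ and so contains a
  vector of positive square.  Suppose that $E$ has no non-zero
  real vector and let $0\neq a+ib\in E$.  Then $a,b$ are
  independent with $(a,b)=0$ and $(a,a)=(b,b)$, which forces
  $(a,a)>0$.  Thus $\re E$ is positive definite of real
  dimension $2\dim E$.  This proves (b).

  It also shows that, in (a), $E$ does contain a real line.  It
  contains only one since no real $2$-plane is isotropic.  As
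  $E^\perp=E$, we are done.
\end{proof}

We can now prove:
\begin{thm}[{Burstall \cite[Theorem~2.3]{Bur19}}]
  \label{thm:main}
  Let $V\leq\triv$ be a bundle of $(3,1)$-planes such that:
  \begin{enumerate}[label=\textup{\arabic*.},ref=\arabic*]
  \item\label{h:1} $V$ is strongly conformal;
  \item\label{h:2} $\cN\circ\tau$ and $\tau^2$ vanish on
    $V^\perp$;
  \item\label{h:3} there is no point at which
    $\cN_ZV^\perp=\cN_{\bar Z}V^\perp\neq\{0\}$.
  \end{enumerate}
  Then the fibres of $U$ have dimension at most $2$.  Moreover,
  over any connected open set $M\subseteq\Sigma$ on which this
  dimension is constant (such sets cover a dense subset of
  $\Sigma$), the following hold.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item If $\rank U=2$, then $V$ has exactly one central
    envelope $f$, and $f$ is conformal.
  \item If $\rank U=1$, then $V$ is harmonic and, locally, has
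    exactly two central envelopes $f,\hat f$.  Both are
    conformal and, where they immerse, they form a dual pair of
    Willmore, indeed $S$-Willmore, surfaces.  They are defined
    on all of $M$ if and only if $V$ is orientable over $M$.
  \item If $\rank U=0$, then $V$ is constant and has infinitely
    many conformal central envelopes that immerse off a
    discrete set.
  \end{enumerate}
  Wherever one of these maps immerses, it is a conformal
  immersion with conformal Gauss map $V$.  In cases
  \textup{(a)} and \textup{(b)}, there are no others, even
  locally.
\end{thm}

Here Willmore surfaces are \emph{dual} if they are distinct and
have the same conformal Gauss map, while a Willmore surface is
\emph{$S$-Willmore} if $\dim\cN_ZV^\perp\leq1$ everywhere; see
\cite{Eji88} and \cite[\S2.2]{DorWan}.

\begin{proof}
  Since $\cN_Z$ and $\tau$ are skew, hypotheses \ref{h:1} and
  \ref{h:2} make $\cN_ZV^\perp$ and $\tau V^\perp$ isotropic
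  and mutually orthogonal.  So the fibres of $U$ are isotropic,
  whence of dimension at most $2$.

  Suppose that $\rank U>0$.  The set $\Omega\subseteq M$ where
  $\cN_ZV^\perp\neq\{0\}$ is then dense: on an open set missing
  $\Omega$, we would have $\cN=0$, so $\tau=0$ and $U=\{0\}$.
  On $\Omega$, hypothesis \ref{h:3} prevents $\cN_ZV^\perp$
  from lying in a real line.  By Lemma~\ref{lem:conformal} and
  continuity, every central envelope is therefore conformal.

  (a) By Proposition~\ref{prop:envelope} and
  Lemma~\ref{lem:count}(a), $f=U\cap\overline{U}$, which is
  smooth since it has constant rank, is the one and only
  central envelope.

  (b) On $\Omega$, the line $U=\cN_ZV^\perp$ is not real, so its
  real subspace $\tau V^\perp$ is zero.  By skewness and
  continuity, $\tau=0$ on $M$.  Thus $V$ is harmonic and
  $U=\cN_ZV^\perp$ throughout $M$, so that $U$ is nowhere real.
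  By Proposition~\ref{prop:envelope} and
  Lemma~\ref{lem:count}(b), the central envelopes are the two
  null directions of the bundle of $(1,1)$-planes
  $K=V\cap(\re U)^\perp$.  Where they immerse, they share the
  harmonic conformal Gauss map $V$.  They are thus Willmore, by
  the classical theorem quoted in the introduction, and so dual
  and $S$-Willmore by definition.  To label the two null
  directions consistently over $M$ is to orient $K$, by way of
  their future-pointing generators.  Since $\re U\cong U$ is
  oriented by its complex structure, this is the same as
  orienting $V=\re U\oplus K$.

  (c) Here $\cN=0$, so $V$ is constant and every map into the
  $2$-sphere of null lines in $V$ is a central envelope.  The
  non-constant meromorphic functions on $M$ supply infinitely
  many that are conformal and immerse off a discrete set.

  The last two assertions hold because a conformal immersion
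  has conformal Gauss map $V$ precisely when it is a central
  envelope, and $M$ may be taken as small as we please.
\end{proof}

\begin{rems}\leavevmode
  \begin{enumerate}[label=\arabic*.]
  \item In \cite{Bur19}, the count is of null line subbundles
    that are conformal with conformal Gauss map $V$ wherever
    they immerse.  A subbundle that never immerses passes this
    test vacuously, and we speak of central envelopes so as to
    make the count exact in that case too.  The subbundles
    found in (a) and (b) are the same as those of \cite{Bur19}.
  \item Orientability is not mentioned in \cite{Bur19}, where
    (b) should be read locally.  Indeed, let $V=\nu^\perp$ for
    \begin{equation*}
      \nu=\tfrac1{\sqrt2}(\cos x,\sin x,-\cos y,-\sin y,0)
      \in\R^{4,1}.
    \end{equation*}
    Then $\cN_Z\nu=\nu_z$ spans a non-real null line and
    $\Delta\nu=-\nu$ gives $\tau=0$, so we are in case (b).
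    The central envelopes are the Clifford torus and its
    antipode, with lifts
    $(\cos x,\sin x,\cos y,\sin y,\pm\sqrt2)$.  Translation by
    $\pi+i\pi$ preserves $V$ and swaps the envelopes.  So $V$
    descends to the torus $\C/\langle2\pi,\pi+i\pi\rangle$
    while neither envelope does.
  \end{enumerate}
\end{rems}

We end with the harmonic case.  When $\tau=0$, it is standard
that $\cN_Z$ is holomorphic for the Koszul--Malgrange structure
defined by $\cD^{0,1}$.  For connected $\Sigma$, it follows
that $U=\cN_ZV^\perp$ agrees, off a discrete set, with a
subbundle $\widetilde{U}\leq V$ defined on all of $\Sigma$ (see
\cite[\S2]{Bur19}).  We then recover the theorem of
Dorfmeister--Wang \cite{DorWan13,DorWan} in the form given in
\cite[Corollary~2.4]{Bur19}:

\begin{cor}
  Let $V$ be strongly conformal and harmonic, with $\Sigma$
  connected.
  \begin{enumerate}[label=\textup{(\alph*)}]
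  \item If $\rank\widetilde{U}=2$, then $V$ has exactly one
    central envelope.  Where it immerses, it is Willmore but
    not $S$-Willmore, and has conformal Gauss map $V$.
  \item If $\widetilde{U}$ has rank $1$ and is nowhere real,
    then $V$ has exactly two central envelopes locally, and
    globally if $V$ is orientable.  Where they immerse, they
    are dual $S$-Willmore surfaces with conformal Gauss map
    $V$.
  \end{enumerate}
\end{cor}
\begin{proof}
  By continuity, $\widetilde{U}$ is isotropic, and a line
  subbundle is orthogonal to $U$ if and only if it is
  orthogonal to $\widetilde{U}$.  So
  Proposition~\ref{prop:envelope} and Lemma~\ref{lem:count}
  count the central envelopes just as before.  In either case
  $\widetilde{U}$ is nowhere real, so Theorem~\ref{thm:main}
  applies off the discrete set.  The envelopes are thus
  conformal there, and so everywhere.  The rest follows from
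  the harmonicity of $V$ and the rank of $\widetilde{U}$.
\end{proof}

\end{document}
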